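# Optimal nonparametric estimation of graphexes and graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an estimator of a graphex from one unlabeled graph. It is consistent in the invariant $L^1$ distance for every integrable graphex. Without knowing the smoothness $\alpha$ or the tail-index $\sigma$, it attains the minimax rate, which we determine up to constants. For $\alpha<1$ and sample size $t$, this rate is $t^{-\min\{\alpha/(1+\alpha),\,1-\sigma\}}$. We also determine the minimax rate for Hölder graphons in the invariant $L^2$ distance, at every smoothness and sparsity. This settles a conjecture of Klopp, Tsybakov and Verzelen: it is true for $1/2\le\alpha<1$ and false for $\alpha<1/2$.

## 1. Results

A *kernel* is a symmetric, integrable, $[0,1]$-valued function on the square of a measure space. Kernels are identifiable only up to relabeling, so they are compared by

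$$\delta_p(U,W)^p=\inf_\pi\iint|U(x,y)-W(x',y')|^p\,d\pi(x,x')\,d\pi(y,y'),$$

where $\pi$ couples the underlying measures. For graphexes, one first adjoins to each space an infinite mass of *null points*, on which the kernel vanishes. These distances are pseudometrics [5, 12].

We write $\lambda$ or $|\cdot|$ for Lebesgue measure. Implicit constants depend at most on the class parameters $\alpha,\sigma,L$.

### 1.1 Graphexes

Let $W$ be a kernel on a half-line, which we take to be $[1,\infty)$, and let $\mu(x)=\int W(x,y)\,dy$. Draw a Poisson process $(x_i)$ of intensity $t$, and join each pair independently with probability $W(x_i,x_j)$. Deleting isolated vertices and all labels gives the observation $G_t$ [5, 6, 18].

**Previous results.** Naulet, Roy, Sharma and Veitch [15] estimate the tail-index and the motif densities of $W$. They describe full nonparametric estimation of $W$ as "still a challenge". Later work such as [14, 20] also concerns finite-dimensional features.

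The empirical graphex is consistent in the sampling topology [19] and in cut distance [5]. However, it is $\{0,1\}$-valued, so its $\delta_1$ error is always at least $\iint\min(W,1-W)$. The heavy-tailed theory of [4] concerns a different model, on a probability space. I know of no earlier $\delta_1$-consistent estimator of a general graphex, and of no minimax rate.

For $0<\alpha\le1$ and $0<\sigma<1$, put $\beta=1/\sigma-1$. Let $\mathcal G(\alpha,\sigma,L)$ consist of the kernels such that, for all $R\ge1$ and $0\le h\le1$,

$$\int_R^\infty\mu\le LR^{-\beta},\qquad \int_R^\infty\|W((1+h)x,\cdot)-W(x,\cdot)\|_1\,dx\le LR^{-\beta}h^\alpha. \tag{1}$$

The first condition is the integrated form of $\mu(x)\lesssim x^{-1/\sigma}$, which bounds the tail-index by $\sigma$. The second is smoothness in the $L^1$ sense, and it allows discontinuities.

If $W$ is nonincreasing in each variable, the second integral is at most $h\int_R^\infty\mu+\int_R^{(1+h)R}\mu$. Hence these classes contain all five examples of [15]. The first four have $\alpha=1$, and the Caron–Fox model has every $\alpha<1$.

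**Theorem 1.** The estimator $\widehat W$ of Section 2, which does not use $\alpha,\sigma$ or $L$, has the following properties.

(a) For every kernel $W$, $\mathbb E\,\delta_1(\widehat W,W)\to0$ as $t\to\infty$.

(b) For every class $\mathcal G=\mathcal G(\alpha,\sigma,L)$ and all $t\ge2$,

$$\sup_{\mathcal G}\mathbb E\,\delta_1(\widehat W,W)\asymp\inf_{\widetilde W}\sup_{\mathcal G}\mathbb E\,\delta_1(\widetilde W,W)\asymp t^{-\frac\alpha{1+\alpha}}+\begin{cases}t^{-1/2}(\log t)^{1/2},&\sigma<1/2,\\ t^{-1/2}(\log t)^{3/2},&\sigma=1/2,\\ t^{-(1-\sigma)},&\sigma>1/2.\end{cases}$$

The lower bound holds even if $t$ and $\mu$ are known.

**Unknown size.** The estimator uses $t$ only to give each vertex mass $1/t$. If $t$ is unknown, $W$ is identifiable only up to rescaling the measure. Let $U^\circ$ be $U$ with its measure rescaled so that $\|U^\circ\|_1=1$, and let $0^\circ=0$. Then $\widehat W^\circ$ depends on the graph alone, and

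$$\delta_1(\widehat W^\circ,W^\circ)\le2\delta_1(\widehat W,W)/\|W\|_1.$$

Indeed, $\delta_1$ is always at least the difference of the two $L^1$ norms, with equality for two rescalings of one kernel.

### 1.2 Graphons

In the sparse graphon model, $x_1,\dots,x_n$ are independent and uniform on $[0,1]$, and pairs are joined with probability $\rho W(x_i,x_j)$. For $\alpha\le1$, the Hölder class $\Sigma(\alpha,L)$ consists of the kernels with

$$|W(x,y)-W(x',y')|\le L(|x-x'|^\alpha+|y-y'|^\alpha).$$

For $\alpha>1$, the derivatives of order $r=\lceil\alpha\rceil-1$ must satisfy this condition with exponent $\alpha-r$.

**Previous results.** Gao, Lu and Zhou [10] found the minimax rate for the *matrix* of edge probabilities when $\rho=1$. Klopp, Tsybakov and Verzelen [11] treated general $\rho$. For the graphon itself, their bound on $\delta_2^2$ has an additional "agnostic error" $\rho^2n^{-(\alpha\wedge1)}$. They conjectured that this loss is unavoidable [11, §3.3]. The same term appears in subsequent upper bounds, including [7] and, in 2026, [9].

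**Theorem 2.** For all $\alpha,L>0$, $n\ge2$ and $0<\rho\le1$,

$$\inf_{\hat f}\sup_{\Sigma(\alpha,L)}\mathbb E\,\delta_2^2(\hat f,\rho W)\asymp\rho^2\min\Big\{1,\ (n^2\rho)^{-\frac\alpha{1+\alpha}}+\frac{\log(2+n\rho)}{n\rho}+n^{-\max(\alpha,1/2)}\Big\}.$$

For dense graphs ($\rho=1$) there are four regimes.

| Smoothness | Previous upper bound | Minimax rate |
|---|---|---|
| $0<\alpha\le1/3$ | $n^{-\alpha}$ | $n^{-2\alpha/(1+\alpha)}$ |
| $1/3\le\alpha\le1/2$ | $n^{-\alpha}$ | $n^{-1/2}$ |
| $1/2\le\alpha<1$ | $n^{-\alpha}$ | $n^{-\alpha}$ |
| $\alpha\ge1$ | $(\log n)/n$ | $(\log n)/n$ |

As in [10, 11], these are statistical results. The estimators are not claimed to run in polynomial time.

## 2. The estimator and an oracle inequality

In a sparse graphex, most vertices have bounded degree and cannot be classified accurately. We therefore fit a block model in which the number of labels available to a vertex grows with its observed degree. The fit uses Yatracos's minimum distance method [21].

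### 2.1 Definition

Arrays are indexed by unordered pairs $e$ of distinct vertices. Let $G$ have adjacency array $A$, degrees $D_i$ and $m$ edges. Set

$$K=\lceil\sqrt m\rceil,\qquad\Phi(0)=0,\qquad\Phi(d)=\exp\{(1+\log d)^2\}\quad(d\ge1).$$

Let $\mathcal M_k(G)$ be the set of arrays $Q_{ij}=P_{z(i)z(j)}$ such that

- $P$ is a symmetric matrix indexed by $\{0,\dots,k\}$, with entries in $[0,1]$ and $P_{0\cdot}=0$;
- the labels are integers with $0\le z(i)\le\min\{k,\Phi(D_i)\}$.

These arrays vanish at isolated vertices, so it does not matter that such vertices are unobserved. Define the seminorm

$$[F]_{k,G}=\max_{Q,Q'\in\mathcal M_k(G)}\Big|\sum_{e:\,Q_e>Q'_e}F_e\Big|.$$

It increases with $k$ and with $G$, and it is at most $\|F\|_1$. We drop $G$ when it is the observed graph. For $Q,Q'\in\mathcal M_k$ we have $\|Q-Q'\|_1\le2[Q-Q']_k$.

Put $p_k=\kappa k\sqrt m$, where $\kappa$ is an absolute constant fixed below. Let $(\hat k,\widehat Q)$ minimize

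$$\operatorname{crit}(k,Q)=\max_{k\le l\le K}\{[A-Q]_l-p_l\}+2p_k$$

over $1\le k\le K$ and $Q\in\mathcal M_k$. A minimizer exists by compactness. If $m=0$, take $\widehat Q=0$.

The estimator $\widehat W$ is $\widehat Q$, with zero diagonal, viewed as a kernel on the vertices of $G_t$, each of mass $1/t$.

### 2.2 The noise

For a graph $H$, define $m_H,K_H,D_i^H$ as above, and let

$$\Lambda(H)=\sum_i\sqrt{D_i^H\log\big(1+\min\{K_H,\Phi(D_i^H)\}\big)}.$$

The next lemma charges each vertex separately for its label. A union bound over all labelings would give the wrong power of $t$.

**Lemma 3.** Let $\xi$ consist of independent uniform signs on a subset $S$ of the edges of $H$, and zeros elsewhere. There is an absolute constant $C_0$ such that, for $k\le K_H$,

$$\mathbb E[\xi]_{k,H}\le C_0\big(k\sqrt{m_H}+\Lambda(H)\big).$$

*Proof.* We use three standard results.

1. *Majorizing measures* [16]. For a finite centered Gaussian process $(Y_\omega)$ with canonical metric $d$, there are index sets $\Omega_r$ with $|\Omega_r|\le2^{2^r}$ and $\max_\omega\sum_{r\ge0}2^{r/2}d(\omega,\Omega_r)\lesssim\mathbb E\max Y_\omega$.
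2. *Generic chaining* [16]. For a finite set $T$ of vectors and subsets $N_r$ with $|N_r|\le2^{2^{r+1}}$, we have $\mathbb E\max_{v\in T}|\langle\xi,v\rangle|\lesssim\max_{v\in T}\{\|v\|_2+\sum_r2^{r/2}\operatorname{dist}_2(v,N_r)\}$.
3. *VC covering* [17, §2.6]. Any family of positivity sets of functions in a $V$-dimensional linear space on $S$ has a $u\sqrt{|S|}$-net in $\ell^2$ of size at most $(C/u)^{CV}$, for $0<u\le1$.

Let $\omega=(z,z')$ range over pairs of admissible labelings. With independent standard Gaussians $g_{i,\cdot}$, put $Y_\omega=\sum_i(D_i^H/2)^{1/2}g_{i,\omega_i}$. Then

$$d(\omega,\tilde\omega)^2=\sum_iD_i^H\mathbf 1\{\omega_i\ne\tilde\omega_i\}.$$

The maximum of $Y$ separates over vertices, so $\mathbb E\max Y_\omega\lesssim\Lambda(H)$. Take sets $\Omega_r$ from result 1.

Let $v(\omega,P,P')\in\{0,1\}^S$ be the indicator of $\{Q>Q'\}$. Changing labels affects only the edges at the changed vertices, so

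$$\|v(\omega,P,P')-v(\tilde\omega,P,P')\|_2\le d(\omega,\tilde\omega).$$

For fixed $\omega$, result 3 applies with $V\le2k^2$. It gives a net of at most $2^{2^r}$ points and radius $C\sqrt{m_H}\,2^{-c2^r/k^2}$. Let $N_r$ be the union of these nets over $\omega\in\Omega_r$. Then $|N_r|\le2^{2^{r+1}}$ and

$$\operatorname{dist}_2(v(\omega,P,P'),N_r)\le d(\omega,\Omega_r)+C\sqrt{m_H}\,2^{-c2^r/k^2}.$$

Since $\sum_r2^{r/2}2^{-c2^r/k^2}\lesssim k$, result 2 completes the proof. ∎

Fix $\kappa=2(C_0+1)$. Let $\Theta_{ij}=W(x_i,x_j)$, indexed by all pairs of Poisson points. Given the positions, let $A'$ be an independent copy of $A$, with $m'$ edges. From now on, $H$ is the union of these two graphs. Put

$$\Xi=\max_{k\le K}([A-\Theta]_k-p_k)_+,$$

with $\Xi=0$ if $m=0$.

**Lemma 4.** Conditionally on the positions, $\mathbb E\,\Xi\lesssim\mathbb E\Lambda(H)+\|\Theta\|_1^{1/2}$.

*Proof.* By Jensen's inequality and monotonicity in the graph,

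$$\mathbb E\,\Xi\le\mathbb E\max_{k\le K}([A-A']_{k,H}-p_k)_+.$$

For $k\le K\le2\sqrt m$, we have $k(\sqrt{m_H}-2\sqrt m)\le2(m'-m)_+$. Also $\mathbb E|m'-m|\le(2\|\Theta\|_1)^{1/2}$. It therefore suffices to bound

$$\mathbb E\max_{k\le K_H}\big([A-A']_{k,H}-(C_0+1)k\sqrt{m_H}\big)_+.$$

Condition on $H$ and on $S=\{e:A_e\ne A'_e\}$. The seminorms are now fixed, and $A-A'$ has the law of $\xi$ in Lemma 3. By the bounded differences inequality, $[\xi]_{k,H}$ exceeds its mean by $u\sqrt{m_H}$ with probability at most $e^{-u^2/2}$. The conditional expectation is thus at most

$$C_0\Lambda(H)+\sqrt{m_H}\sum_{k\ge1}\int_k^\infty e^{-u^2/2}\,du.$$

Finally, $\mathbb E\,m_H\le2\|\Theta\|_1$. ∎

### 2.3 The oracle inequality

Let $\nu=t^{-1}\sum_i\delta_{x_i}$. Write $U_\nu$ for the kernel $U$ with $\lambda$ replaced by $\nu$.

**Proposition 5.** Let $c_1,\dots,c_k$ be disjoint cells of finite measure. Let $U$ be a kernel that is constant on each $c_a\times c_b$ and zero elsewhere. Then

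$$\mathbb E\,\delta_1(\widehat W,W)\lesssim\|W-U\|_1+\frac{k\|W\|_1^{1/2}}t+\frac1t\sum_{a=1}^k|c_a|e^{\sqrt{\log a}}+\frac{\mathbb E\Lambda(H)}{t^2}+\mathbb E\,\delta_1(U_\nu,U). \tag{2}$$

*Proof.* Let $Q\in\mathcal M_k$ and $b=\|Q-\Theta\|_1$. Suppose first that $k\le K$. Then $\operatorname{crit}(k,Q)\le\Xi+b+2p_k$. With $l=\max(k,\hat k)$,

$$[\widehat Q-Q]_l\le(\operatorname{crit}(k,Q)-2p_{\hat k}+p_l)+(\Xi+b+p_l)\le2\Xi+2b+4p_k.$$

Hence $\|\widehat Q-\Theta\|_1\le5b+8p_k+4\Xi$.

If $k>K\ge1$, apply this to $0\in\mathcal M_1$ and use $m\le k\sqrt m$. In all cases, including $m=0$,

$$\|\widehat Q-\Theta\|_1\lesssim\min_{Q\in\mathcal M_k}\|Q-\Theta\|_1+k\sqrt m+\Xi+\big|m-\|\Theta\|_1\big|. \tag{3}$$

Given the positions, the last term has mean at most $\|\Theta\|_1^{1/2}$. Moreover, $\mathbb E\,m=\mathbb E\|\Theta\|_1=t^2\|W\|_1/2$.

Let $Q^*_{ij}=U(x_i,x_j)$, so that $\mathbb E\|Q^*-\Theta\|_1=t^2\|W-U\|_1/2$. Give a vertex in $c_a$ the label $a$ if this is admissible. Otherwise *drop* it by giving it the label $0$. Vertices outside the cells also get the label $0$. This defines $Q\in\mathcal M_k$ with

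$$\|Q-\Theta\|_1\le\|Q^*-\Theta\|_1+\sum_{i\text{ dropped}}d_i,\qquad d_i=\sum_{j\ne i}\Theta_{ij}.$$

A dropped vertex in $c_a$ has $D_i<s:=e^{\sqrt{\log a}}$. Given the positions, $d_i\,\mathbb P(D_i<s)\le4s$. This is trivial if $d_i\le2s$, and follows from Chebyshev's inequality otherwise. So the last sum has mean at most $4t\sum_a|c_a|e^{\sqrt{\log a}}$.

Finally, accounting for the diagonal,

$$t^2\delta_1(\widehat W,U_\nu)\le2\|\widehat Q-Q^*\|_1+\#\{i:x_i\in\textstyle\bigcup_ac_a\}.$$

Combine this with (3), Lemma 4 and the triangle inequality. ∎

## 3. Upper bounds

### 3.1 Matching along a tree

We use the classical multiscale matching construction [8]. Take a finite rooted tree whose leaves are the cells. Identify each node $c$ with the union of the leaves below it, and write $c^-$ for its parent.

Working from the leaves upward, match as much of the remaining mass of $\lambda$ and $\nu$ as possible within each node. Match any final surplus to null points, which we place at the root. In the resulting coupling $\pi$,

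$$\text{the pairs whose tree path uses the edge }(c,c^-)\text{ have mass }|\nu(c)-\lambda(c)|. \tag{4}$$

**Lemma 6.** Attach to each node an integrable function $R_c$ that vanishes outside the cells. Suppose that $R_{\rm root}=0$, and that $R_c=U(x,\cdot)$ for $x$ in a leaf $c$. Then

$$\mathbb E\,\delta_1(U_\nu,U)\le2\sum_{c\ne{\rm root}}\big(\sqrt{|c|/t}+1/t\big)\|R_c-R_{c^-}\|_1.$$

*Proof.* Change the two arguments of $U$ one at a time, and telescope each change along its tree path. By (4) and symmetry,

$$\delta_1(U_\nu,U)\le\sum_c|\nu(c)-\lambda(c)|\,\|R_c-R_{c^-}\|_{L^1(\lambda+\nu)}.$$

We have $\mathbb E|\nu(c)-\lambda(c)|\le\sqrt{|c|/t}$. For $f\ge0$, the Mecke formula gives

$$\mathbb E\Big[|\nu(c)-\lambda(c)|\int f\,d\nu\Big]=\int f(y)\,\mathbb E\Big|\nu(c)+\frac{\mathbf 1_c(y)}t-\lambda(c)\Big|\,dy\le\big(\sqrt{|c|/t}+1/t\big)\|f\|_1.$$

Summing over $c$ proves the lemma. ∎

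### 3.2 Proof of Theorem 1(a)

Fix a step kernel $U$. The second and third terms of (2) tend to zero. So does the last, by Lemma 6 with all cells attached to the root.

Each summand of $\Lambda(H)$ is $O((D_i^H)^{2/3})$, and a vertex at $x$ has mean degree at most $2t\mu(x)$ in $H$. Since degrees are integers, the Mecke formula and Jensen's inequality give

$$t^{-2}\mathbb E\Lambda(H)\lesssim\int\min\{\mu,\ t^{-1/3}\mu^{2/3}\}.$$

This tends to zero by dominated convergence. Since $\|W-U\|_1$ can be made arbitrarily small, (a) follows. ∎

### 3.3 The upper bound in Theorem 1(b)

Let $I_j=[2^j,2^{j+1})$ and $\theta=\alpha/(1+\alpha)$. Let $\mathcal C_{j,\ell}$ be the partition of $I_j$ into $2^\ell$ equal intervals. Write $r_c=|c|^{-1}\int_cW(x,\cdot)\,dx$. Substituting $x'=(1+h)x$ with $h\le2^{-\ell}$ and using (1), we get

$$\sum_{c\in\mathcal C_{j,\ell}}\int_c\|W(x,\cdot)-r_c\|_1dx\le\sum_{c\in\mathcal C_{j,\ell}}\frac2{|c|}\iint_{x<x'\text{ in }c}\|W(x,\cdot)-W(x',\cdot)\|_1\le4L\,2^{-j\beta-\ell\alpha}. \tag{5}$$

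**The cells.** Let $\eta=\max(t^{-\theta},t^{-(1-\sigma)})$, and let $J$ be the least integer with $2^{-J\beta}\le\eta$. Then $2^J\le2t^\sigma$. For $0\le j<J$, set $w_j=(1+\min\{j,J-j\})^{-2}$. Let $\ell_j\ge0$ be the least integer with

$$2^{-j\beta-\ell_j\alpha}\le2^{-J\beta}w_j.$$

Use the cells of all the $\mathcal C_{j,\ell_j}$, numbered from $I_{J-1}$ inward to $I_0$. Since $2^{\ell_j}\le2(2^{(J-j)\beta}/w_j)^{1/\alpha}$, the total number of cells is

$$k\lesssim\eta^{-1/\alpha}\le t^{1/(1+\alpha)}.$$

Likewise, the cells in $I_j$ have labels at most $2^{C(J-j)}$.

Let $\Pi$ average a function over each cell and set it to zero beyond $2^J$. This is an $L^1$ contraction. Take $U=(\Pi\otimes\Pi)W$.

**The first three terms of (2).** By (1) and (5),

$$\|W-U\|_1\le2\|W-(\Pi\otimes\mathrm{Id})W\|_1\lesssim\eta\Big(1+\sum_jw_j\Big)\lesssim\eta.$$

The second term is $O(t^{-\theta})$. The third is at most $t^{-1}\sum_{j<J}2^je^{C\sqrt{J-j}}\lesssim t^{\sigma-1}$.

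**The last term.** Attach $I_0,\dots,I_{J-1}$ to the root and subdivide each dyadically down to its cells. Put $R_c=\Pi r_c$ at all other nodes than the root. By (1) for $\ell=0$, and by (5) for $\ell\ge1$,

$$\sum_{c\in\mathcal C_{j,\ell}}|c|\,\|R_c-R_{c^-}\|_1\lesssim2^{-j\beta-\ell\alpha}.$$

Here $|c|\ge2^{-\ell}$, $2^\ell\lesssim t$ and $\theta\le1/2$. Therefore $\sqrt{|c|/t}+1/t\lesssim|c|(2^\ell/t)^\theta$. Since $\theta<\alpha$, Lemma 6 gives

$$\mathbb E\,\delta_1(U_\nu,U)\lesssim t^{-\theta}\sum_{j,\ell}2^{-j\beta-\ell(\alpha-\theta)}\lesssim t^{-\theta}.$$

**The term $\Lambda$.** Let $N_j$ count the Poisson points in $I_j$, and let $S_j$ be the sum of their degrees in $H$. Then $\mathbb EN_j=t2^j$ and $\mathbb ES_j\lesssim t^22^{-j\beta}$. Put $J'=\lceil\sigma\log_2t\rceil$.

Each summand of $\Lambda(H)$ is $O(D_i^H)$. So the intervals with $j\ge J'$ contribute $O(t^{1+\sigma})$ in expectation.

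If $\sigma>1/2$, fix $u\in(1/2,\sigma)$. Each summand is $O((D_i^H)^u)$. By Hölder's inequality, the remaining intervals contribute at most a constant times

$$\sum_{j<J'}(\mathbb EN_j)^{1-u}(\mathbb ES_j)^u\lesssim t^{1+u}\sum_{j<J'}2^{j(1-u/\sigma)}\lesssim t^{1+\sigma}.$$

If $\sigma\le1/2$, note that $\mathbb E\log^2(e+K_H)\lesssim\log^2t$ by Jensen's inequality. By Cauchy–Schwarz, the remaining intervals contribute at most

$$\sum_{j<J'}\big(\mathbb E[N_j\log(1+K_H)]\;\mathbb ES_j\big)^{1/2}\lesssim t^{3/2}\sqrt{\log t}\sum_{j<J'}2^{j(1-\beta)/2}.$$

The last sum is $O(1)$ for $\sigma<1/2$ and $O(\log t)$ for $\sigma=1/2$. Substituting these bounds in (2) proves the upper bound. ∎

### 3.4 The upper bound in Theorem 2

The zero estimator has risk at most $\rho^2$, so assume $n\rho>2$. Put $a=\alpha\wedge1$.

By [11, Propositions 2.3 and 2.6], the $k$-block least squares estimator with entries bounded by $\rho$ estimates the matrix $\Theta$ of edge probabilities with

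$$n^{-2}\mathbb E\|\widehat\Theta-\Theta\|_F^2\lesssim\rho^2k^{-2a}+\rho\Big(\frac{k^2}{n^2}+\frac{\log k}n\Big).$$

Choose $k=\lceil\min\{(n^2\rho)^{1/(2+2a)},(n\rho)^{1/(2a)}\}\rceil$. This gives the first two terms of the theorem. For $\alpha>1$, use $(n^2\rho)^{-1/2}\le1/(n\rho)$.

Let $\hat f$ be the step kernel of $\widehat\Theta$, and now let $\nu=n^{-1}\sum_i\delta_{x_i}$. The missing diagonal costs at most $\rho^2/n$, which the second term absorbs. It remains to bound

$$\delta_2^2(W_\nu,W)\lesssim\inf_\pi\int|x-x'|^{2a}\,d\pi,$$

where $\pi$ couples $\lambda$ and $\nu$.

If $a\ge1/2$, use the monotone coupling. It has $\mathbb E\int|x-x'|^2d\pi\lesssim1/n$, so Jensen's inequality gives $O(n^{-a})$. For $\alpha>1$ this too is absorbed by the second term.

If $\alpha<1/2$, use (4) on the dyadic tree of depth $\lceil\log_2n\rceil$. The mean discrepancies at depth $\ell$ sum to at most $(2^\ell/n)^{1/2}$. With $v=\min\{1/2,\,2\alpha/(1+\alpha)\}<2\alpha$, the expected cost is at most a constant times

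$$n^{-2\alpha}+\sum_{\ell\le\lceil\log_2n\rceil}2^{-2\alpha\ell}(2^\ell/n)^{1/2}\lesssim n^{-2\alpha}+\sum_\ell2^{-2\alpha\ell}(2^\ell/n)^v\lesssim n^{-v}.$$

Since $n^{-v}\le n^{-1/2}+(n^2\rho)^{-\alpha/(1+\alpha)}$, the upper bound follows. ∎

## 4. Lower bounds from block perturbations

Packings modulo relabeling appear in [11, 13], and the second moment method for block models in [3]. We combine these ideas for smooth kernels.

Fix a smooth $\varphi:\mathbb R\to[-1,1]$ with compact support in $(0,1)$. Require that $\varphi(1-u)=-\varphi(u)$, that $\varphi\ge0$ on $[0,1/2]$, and that $\varphi=1$ on $[1/8,3/8]$. Let $k\ge k_0$, a large absolute constant.

Let $\mathcal B$ be the set of symmetric $k\times k$ matrices with zero diagonal, off-diagonal entries $\pm1$, and $\operatorname{tr}B^4\le4k^3$. For uniform signs, $\mathbb E\operatorname{tr}B^4\le2k^3$. So $\mathcal B$ contains at least half of all sign choices.

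For $B\in\mathcal B$ and $0<\varepsilon\le1/8$, define on $[0,1]^2$

$$f_B(x,y)=\rho\Big(\frac12+\varepsilon\sum_{a,b}B_{ab}\,\varphi(kx-a+1)\,\varphi(ky-b+1)\Big).$$

Each $x\in[0,1]$ lies in one of $k$ equal cells. Its *sign* is $+1$ in the left half of its cell and $-1$ in the right half. Put

$$\operatorname{err}(B,B')=\min_{z\in[k]^k,\ s\in\{\pm1\}^k}\binom k2^{-1}\#\{a<b:B_{ab}\ne s_as_bB'_{z(a)z(b)}\}.$$

**Lemma 7 (separation).** Let $f'$ be a kernel on a space containing $[0,1]$. Suppose $f'=f_{B'}$ on $[0,1]^2$, and that elsewhere its values are at distance at least $\rho\varepsilon$ from the range of $f_B$. If $\pi$ has first marginal $\lambda|_{[0,1]}$, then

$$\iint|f_B(x,y)-f'(x',y')|\,d\pi\,d\pi\ge\frac{\rho\varepsilon}{32}\operatorname{err}(B,B').$$

*Proof.* The disjoint sets $E_a=\{x:\varphi(kx-a+1)=1\}$ have measure at least $1/(4k)$. Independently for each $a$, draw $(x_a,x'_a)$ from $\pi$ conditioned on $x_a\in E_a$. The integral is at least

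$$\frac1{16k^2}\,\mathbb E\sum_{a\ne b}|f_B(x_a,x_b)-f'(x'_a,x'_b)|.$$

Let $z(a)$ and $s_a$ be the cell and sign of $x'_a$, chosen arbitrarily if $x'_a\notin[0,1]$. Every pair with $B_{ab}\ne s_as_bB'_{z(a)z(b)}$ contributes at least $\rho\varepsilon$. There are at least $k(k-1)\operatorname{err}(B,B')$ such ordered pairs. ∎

**Lemma 8 (information).** Let $B$ be uniform on $\mathcal B$, and observe an $n$-vertex graph sampled from $f_B$. Suppose that

$$\rho\varepsilon^2\le10^{-5}\max\{k^2/n^2,\ (\log k)/n\}. \tag{6}$$

Then every estimator $\widehat B\in\mathcal B$, possibly randomized, has $\mathbb E\operatorname{err}(B,\widehat B)\ge1/8$.

*Proof.* Let $P_B$ be the law of the graph, and let $P_0$ be the Erdős–Rényi law with parameter $\rho/2$. We first show that

$$\mathrm{KL}(P_B\|P_0)\le k^2/100. \tag{7}$$

Given the positions, each pair contributes divergence at most

$$\chi:=\frac{(\rho\varepsilon)^2}{(\rho/2)(1-\rho/2)}\le4\rho\varepsilon^2.$$

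By convexity, this proves (7) if the maximum in (6) is $k^2/n^2$. Assume now that it is $(\log k)/n$.

Let $\widetilde P_B$ be the block model with independent uniform labels $(z_i,s_i)\in[k]\times\{\pm1\}$ and edge probabilities $\rho(1/2+\varepsilon s_is_jB_{z_iz_j})$. Draw independent weights $w_i$ distributed as $|\varphi(u)|$, with $u$ uniform on $[0,1]$. Keep the status of each pair with probability $w_iw_j$, and otherwise resample it with edge probability $\rho/2$. This operation maps $\widetilde P_B$ to $P_B$ and preserves $P_0$. So it suffices to prove (7) for $\widetilde P_B$.

Take two independent labelings. The triples $(z_i,z'_i,s_is'_i)$ are independent and uniform on a set of $2k^2$ points. Let $F$ be their empirical density with respect to the uniform law, and let $\mathcal D=\int F\log F$. On this probability space define

$$M\big((a,a',s),(b,b',\tilde s)\big)=s\tilde sB_{ab}B_{a'b'}.$$

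Expanding the second moment and using $1+u\le e^u$ gives

$$\mathbb E_0\Big(\frac{d\widetilde P_B}{dP_0}\Big)^2\le\mathbb E\exp\Big(\frac{\chi n^2}2\langle F,MF\rangle\Big). \tag{8}$$

The entries of $M$ are bounded by $1$. As an integral operator, it satisfies $M1=0$ and $\|M\|_{2\to2}=\|B\|_{\rm op}^2/k^2\le2k^{-1/2}$.

Write $F-1=g+r$, where $r=(F-1)\mathbf 1\{F>k^{1/4}\}$. The function $u\log u-u+1$ is at least $(u-1)^2/(2k^{1/4})$ for $u\le k^{1/4}$. It is at least $u(\log k)/8$ for larger $u$. Hence

$$\|g\|_2^2\le2k^{1/4}\mathcal D,\qquad\|r\|_1\le8\mathcal D/\log k.$$

Since $\|2g+r\|_1\le4$,

$$\langle F,MF\rangle=\langle g,Mg\rangle+\langle r,M(2g+r)\rangle\le4k^{-1/4}\mathcal D+\frac{32\mathcal D}{\log k}\le\frac{40\mathcal D}{\log k}.$$

Agrawal [1, Theorem 1.3] proved that the empirical divergence of $n$ independent samples on $q$ points satisfies $\mathbb Ee^{\tau n\mathcal D}\le(1-\tau)^{-(q-1)}$ for $0\le\tau<1$. Apply this with $q=2k^2$ and $\tau=20\chi n/\log k\le8\cdot10^{-4}$. The logarithm of (8) is then at most $4k^2\tau$, which proves (7).

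Next, fix $B'$. Hoeffding's inequality and a union bound over $(z,s)$ give

$$\mathbb P\{\operatorname{err}(B,B')\le1/4\}\le2(2k)^ke^{-\binom k2/8}\le e^{-k^2/20}.$$

By (7), the mutual information between $B$ and the graph is at most $k^2/100$. Fano's inequality now yields

$$\mathbb P\{\operatorname{err}(B,\widehat B)\le1/4\}\le\frac{k^2/100+\log2}{k^2/20}\le\frac12.$$

Hence $\mathbb E\operatorname{err}(B,\widehat B)\ge1/8$. ∎

**Choice of parameters.** For any $\alpha>0$ and any fixed $b\in(0,1/8]$, we can satisfy (6) with $\varepsilon\le bk^{-\alpha}$ and

$$\varepsilon\gtrsim\varepsilon_*(n,\rho):=\min\Big\{1,\ (n^2\rho)^{-\frac\alpha{2+2\alpha}}+\sqrt{\frac{\log(2+n\rho)}{n\rho}}\Big\}. \tag{9}$$

If $n\rho\le1$, take $k=k_0$ and $\varepsilon$ a small constant. Otherwise, with $c$ a small constant, take whichever of the following has the larger $\varepsilon$:

- $k=k_0\lceil(n^2\rho)^{1/(2+2\alpha)}\rceil$ and $\varepsilon=ck^{-\alpha}$;
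- $k=k_0\lceil(n\rho)^{1/(4\alpha)}\rceil$ and $\varepsilon=c\sqrt{\log(2+n\rho)/(n\rho)}$.

Below we replace an arbitrary estimator by the nearest member of a finite family of hypotheses. This at most doubles its distance to the truth.

### 4.1 The first two terms in Theorem 2

For small $b$, the condition $\varepsilon\le bk^{-\alpha}$ ensures that $f_B/\rho\in\Sigma(\alpha,L)$. On a probability space, $L^2$ norms dominate $L^1$ norms. So Lemmas 7 and 8 give

$$\inf_{\hat f}\sup_{\Sigma(\alpha,L)}\mathbb E\,\delta_2^2(\hat f,\rho W)\gtrsim\rho^2\varepsilon_*(n,\rho)^2. \tag{10}$$

### 4.2 The lower bound in Theorem 1(b)

Let $\rho_j=c_*2^{-j(1+1/\sigma)}$, where $c_*\le1$ is a small constant, and let $n_j=\lceil2t2^j\rceil$. For $0\le j\le J'=\lceil\sigma\log_2t\rceil$, choose $(k_j,\varepsilon_j)$ as in (9) for $(n_j,\rho_j)$. Draw independent uniform matrices $B_j$.

On $I_j^2$, let $W$ be the affinely rescaled copy of $f_{B_j}$ if $j\le J'$, and the constant $\rho_j/2$ if $j>J'$. Set $W=0$ elsewhere. Since $\int\varphi=0$, all these kernels have the same marginal: $\mu(x)=\rho_j2^{j-1}\asymp x^{-1/\sigma}$ on $I_j$.

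**Membership in the class.** If $x$ and $(1+h)x$ both lie in $I_j$, then $\varepsilon_j\le k_j^{-\alpha}$ gives

$$\|W((1+h)x,\cdot)-W(x,\cdot)\|_1\lesssim\rho_j2^jh^\alpha.$$

The other $x\in I_j$ have measure at most $2^{j+1}h$, and for them this norm is at most $\rho_j2^j$. So the integral over $I_j$ is $O(c_*2^{-j\beta}h^\alpha)$. Summing over $j$ proves (1) when $c_*$ is small.

**Separation.** The values of $W$ on $I_j^2$ lie in $[3\rho_j/8,5\rho_j/8]$. Since $\rho_j/\rho_{j+1}>4$, all values outside $I_j^2$ are at distance at least $\rho_j/8$ from this interval. Given a coupling between two hypotheses $W,W'$, restrict it to $x\in I_j$, rescale, and apply Lemma 7. These restrictions are disjoint, so

$$\delta_1(W,W')\gtrsim\sum_{j\le J'}2^{-j\beta}\varepsilon_j\operatorname{err}(B_j,B'_j).$$

**Risk.** With probability at least $1/2$, the interval $I_j$ contains at most $n_j$ Poisson points. Given this count, its part of the observation can be simulated from an $n_j$-vertex sample of $f_{B_j}$. The rest of the observation is independent of this part and of $B_j$. Lemma 8 thus gives $\mathbb E\operatorname{err}(B_j,\widehat B_j)\ge1/16$. Hence the minimax risk is at least a constant times

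$$\sum_{j\le J'}2^{-j\beta}\varepsilon_*(n_j,\rho_j),\qquad\text{where }n_j\rho_j\asymp t2^{-j/\sigma}.$$

This sum contains every term of the claimed rate:

- The term $j=0$ has order $t^{-\alpha/(1+\alpha)}+\sqrt{(\log t)/t}$.
- The term $j=J'$ has order $t^{-(1-\sigma)}$.
- If $\sigma=1/2$, each term with $j\le\frac14\log_2t$ is $\gtrsim\sqrt{(\log t)/t}$. Together they give $t^{-1/2}(\log t)^{3/2}$.

Theorem 1 is proved. ∎

## 5. The agnostic error

It remains to prove the lower bound $\rho^2n^{-\max(\alpha,1/2)}$ in Theorem 2. For $\alpha\ge1$, or for bounded $n$, it follows from (10). For $\alpha<1/2$, it follows from the case $\alpha=1/2$, because $\Sigma(1/2,L)\subset\Sigma(\alpha,L)$. So let $1/2\le\alpha<1$ and let $n$ be large.

We build a graphon from a fractal curve, in such a way that no relabeling can hide a small change in the law of the latent positions.

**The graphon.** By Assouad's embedding theorem [2], there are $d$ and $\gamma:[0,1]\to\mathbb R^d$ with

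$$|\gamma(x)-\gamma(y)|\asymp|x-y|^\alpha.$$

Pass to the affine hull of the curve and change coordinates affinely. We may then assume that $\gamma_0:=1,\gamma_1,\dots,\gamma_d$ are orthonormal in $L^2[0,1]$. For a small constant $b>0$, the kernel

$$V(x,y)=\frac12+b\sum_{a=0}^{d-1}\big(\gamma_a(x)\gamma_{a+1}(y)+\gamma_{a+1}(x)\gamma_a(y)\big)$$

belongs to $\Sigma(\alpha,L/2)$. Its integral operator $T$ satisfies

$$T\gamma_0=\tfrac12\gamma_0+b\gamma_1,\qquad T\gamma_a=b(\gamma_{a-1}+\gamma_{a+1})\quad(1\le a<d).$$

By induction, there are fixed polynomials $q_a$ with $\gamma_a=q_a(T)1$.

**The alternative.** Let $\eta=1/(2\sqrt n)$, and let $\lambda'$ have density $1+\eta(2x-1)$ on $[0,1]$. Its quantile function $\psi$ is $2$-Lipschitz. Hence $V'(x,y)=V(\psi(x),\psi(y))$ belongs to $\Sigma(\alpha,L)$.

Sampling from $\rho V'$ is the same as sampling from $\rho V$ with positions drawn from $\lambda'$. So the Kullback–Leibler divergence between the two graph laws is at most $n\eta^2/3=1/12$.

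**Separation.** Let $T'$ be the integral operator of $V$ with respect to $\lambda'$. Both $T$ and $T'$ are contractions on $L^\infty$, and $\|T-T'\|_{\infty\to\infty}\le\eta$. Therefore

$$\|q_a(T')1-\gamma_a\|_\infty\lesssim\eta. \tag{11}$$

Let $\pi$ be any coupling of $\lambda$ and $\lambda'$, and put

$$\Delta^2=\iint|V(x,y)-V(x',y')|^2\,d\pi\,d\pi.$$

The kernels $V(x,y)$ and $V(x',y')$ define contractions $S$ and $S'$ on $L^2(\pi)$, with $\|S-S'\|\le\Delta$. Thus $\|q_a(S)1-q_a(S')1\|_{L^2(\pi)}\lesssim\Delta$.

Now $q_a(S)1=\gamma_a(x)$ and $q_a(S')1=(q_a(T')1)(x')$. With (11), this gives

$$\Delta+\eta\gtrsim\Big(\int|\gamma(x)-\gamma(x')|^2d\pi\Big)^{1/2}\gtrsim\Big(\int|x-x'|^{2\alpha}d\pi\Big)^{1/2}\ge\Big|\int(x'-x)\,d\pi\Big|^\alpha=(\eta/6)^\alpha.$$

The last inequality is Jensen's, and it uses $2\alpha\ge1$. Since $\alpha<1$, we obtain $\Delta\gtrsim\eta^\alpha$ for large $n$, uniformly in $\pi$.

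Every coupling in the definition of $\delta_2(V,V')$ induces such a $\pi$. Hence $\delta_2^2(\rho V,\rho V')\gtrsim\rho^2n^{-\alpha}$. Le Cam's two-point inequality gives the required lower bound, and Theorem 2 is proved. ∎

## References

1. R. Agrawal. Finite-sample concentration of the multinomial in relative entropy. *IEEE Trans. Inform. Theory* 66 (2020). arXiv:1904.02291.
2. P. Assouad. Plongements lipschitziens dans $\mathbb R^n$. *Bull. Soc. Math. France* 111 (1983).
3. J. Banks, C. Moore, J. Neeman, P. Netrapalli. Information-theoretic thresholds for community detection in sparse networks. *COLT* (2016).
4. C. Borgs, J. Chayes, H. Cohn, S. Ganguly. Consistent nonparametric estimation for heavy-tailed sparse graphs. arXiv:1508.06675.
5. C. Borgs, J. Chayes, H. Cohn, N. Holden. Sparse exchangeable graphs and their limits via graphon processes. *JMLR* 18 (2018).
6. F. Caron, E. Fox. Sparse graphs using exchangeable random measures. *J. R. Stat. Soc. B* 79 (2017).
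7. E. Donier-Meroz, A. Dalalyan, F. Kramarz, P. Choné, X. D'Haultfœuille. Graphon estimation in bipartite graphs with observable edge labels and unobservable node labels. arXiv:2304.03590.
8. R. Dudley. The speed of mean Glivenko–Cantelli convergence. *Ann. Math. Statist.* 40 (1969).
9. C. Dufour, S. Olhede. Decorated graphons for temporal network estimation. arXiv:2607.23145.
10. C. Gao, Y. Lu, H. Zhou. Rate-optimal graphon estimation. *Ann. Statist.* 43 (2015).
11. O. Klopp, A. Tsybakov, N. Verzelen. Oracle inequalities for network models and sparse graphon estimation. *Ann. Statist.* 45 (2017). arXiv:1507.04118.
12. L. Lovász. *Large Networks and Graph Limits*. AMS, 2012.
13. A. McMillan, A. Smith. When is nontrivial estimation possible for graphons and stochastic block models? arXiv:1604.01871.
14. Z. Naulet, J. Rousseau, F. Caron. Asymptotic analysis of statistical estimators related to multigraphex processes under misspecification. arXiv:2107.01120.
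15. Z. Naulet, D. Roy, E. Sharma, V. Veitch. Bootstrap estimators for the tail-index and for the count statistics of graphex processes. arXiv:1712.01745.
16. M. Talagrand. *Upper and Lower Bounds for Stochastic Processes*, Chapter 2. Springer, 2014.
17. A. van der Vaart, J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
18. V. Veitch, D. Roy. The class of random graphs arising from exchangeable random measures. arXiv:1512.03099.
19. V. Veitch, D. Roy. Sampling and estimation for (sparse) exchangeable graphs. *Ann. Statist.* 47 (2019).
20. J. Xu, D. Zeng, J. Paisley, Q. Zhao. Partially observed sparse graphs: the unknown sampling rate is a tail index. arXiv:2609.26199.
21. Y. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13 (1985).
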